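\documentclass[11pt,a4paper]{article}

\usepackage{a4wide,url}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observ}[lemma]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}
\pagestyle{plain}

\title{Two Centers for Disks in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\D$ be a set of $n$ disks of arbitrary radii in the plane. We show that two
congruent disks of minimum radius whose union meets every disk of $\D$ can be
computed deterministically in $O(n^{4/3}\log^{O(1)}n)$ time. The same bound holds
for piercing $\D$ with two points, and for enclosing each disk of $\D$ in one of
two smallest congruent disks. The earlier algorithms for these problems take
near-quadratic time. We also show that a smaller exponent would carry over to a
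variant of Hopcroft's problem.
\end{abstract}

\section{Introduction}

The planar \emph{two-center problem} asks for two congruent disks of minimum radius
whose union contains $n$ given points. Sharir~\cite{sharir97} gave the first
near-linear algorithm. After several improvements~\cite{eppstein97,chan99,wang22},
Cho, Oh, Wang and Xue~\cite{cho24} reached the optimal bound $O(n\log n)$. Less is
known about its variations, such as the problem for weighted points~\cite{drezner84}.
The discrete version can be solved in $O(n^{4/3}\log^5 n)$ time~\cite{asw98}, and the
version in three dimensions is 3SUM-hard~\cite{blank26}.

Ahn, Kim, Knauer, Schlipf, Shin and Vigneron~\cite{ahn13} studied the case where the
input is a set $\D$ of $n$ disks. The \emph{two-piercing problem} asks whether some
set of two points meets all disks of $\D$. In the \emph{intersection problem} we
minimize the common radius of two disks $C_1,C_2$ whose union meets all disks of
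$\D$. In the \emph{restricted covering problem} each disk of $\D$ must instead lie
inside $C_1$ or inside $C_2$. Ahn et al.\ solved the last two problems in
$O(n^2\log^3 n)$ expected time and in $O(n^2\log^4 n\log\log n)$ deterministic time.
Kang, Choi and Ahn~\cite{kang21} lowered these bounds to $O(n^2\log^2 n/\log\log n)$
and $O(n^2\log^3 n/\log\log n)$, respectively. We know of no earlier subquadratic
algorithm for any of the three problems.

\paragraph{Our results.}
We solve all three problems deterministically in $O(n^{4/3}\log^{O(1)}n)$ time.
The decision algorithm of Ahn et al.\ tries all $O(n^2)$ cells of the arrangement of
the disks as locations for the first piercing point. Our main step is to prove that
$O(n)$ locations suffice, and that they can be found in near-linear time. Each
location is then tested by range searching. Parametric search gives the optimization
algorithms, which also handle weights; in particular, the two-center problem for
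weighted points is solved within the same bound.

\begin{center}
\footnotesize
\setlength{\tabcolsep}{5pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l l|}
\hline
 & Previous bound~\cite{ahn13,kang21} & New bound (deterministic)\\ \hline
Two-piercing problem & near-quadratic & $O(n^{4/3}\log^{O(1)}n)$\\ \hline
Intersection problem & $O(n^2\log^3 n/\log\log n)$ & $O(n^{4/3}\log^{O(1)}n)$\\
 & $O(n^2\log^2 n/\log\log n)$ expected & \\ \hline
Restricted covering problem & $O(n^2\log^3 n/\log\log n)$ & $O(n^{4/3}\log^{O(1)}n)$\\
 & $O(n^2\log^2 n/\log\log n)$ expected & \\ \hline
\end{tabular}
\end{center}

As evidence that the exponent $4/3$ will be hard to lower, we show that each of the
three problems is at least as hard as deciding whether $n$ given lines cover $n$
given points. We do not optimize the logarithmic factors, and we do not treat the
general covering problem of~\cite{ahn13}, in which a disk may be covered jointly by
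$C_1$ and $C_2$.

\paragraph{Notation.}
We write $c(D)$ and $r(D)$ for the center and radius of a disk $D$, and $x(p)$ and
$y(p)$ for the coordinates of a point $p$. Disks are closed and may have radius zero.
No general position is assumed. The notation $\tO(\cdot)$ hides a factor
$\log^{O(1)}n$. We use the real RAM, with the usual assumption that algebraic
problems of constant size are solved in constant time. A parallel algorithm is
\emph{shallow} if it takes $\tO(1)$ steps; its \emph{work} is the number of steps
times the number of processors.

\section{Piercing Disks with Two Points}\label{sec:piercing}

A pair of points $(p,q)$, possibly with $p=q$, \emph{pierces} $\D$ if every disk of
$\D$ contains $p$ or $q$. This section shows how to find such a pair if there is one.
Among concentric disks only a smallest one matters, so we assume here that the
centers are distinct. As in~\cite{ahn13}, the bisector of $p$ and $q$ tells us which
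point is responsible for which disk.

\begin{observ}\label{obs:bisector}
If $|c(D)-p|\le |c(D)-q|$, then $D$ misses both $p$ and $q$ if and only if it
misses~$p$.
\end{observ}

We first find a short list of candidates for $p$, and then explain how to search for
a matching point $q$.

\subsection{Candidate Points}\label{sec:candidates}

A disk $D$ with center $(a,b)$ and radius $r$ has an upper and a lower tangent of
each slope $\sigma\in\R$. They touch $D$ at points $z_D^+(\sigma)$ and
$z_D^-(\sigma)$, respectively. The upper tangent is the line
$y=\sigma x+\tau_D(\sigma)$, where
\begin{equation}\label{eq:tau}
 \tau_D(\sigma)=b-\sigma a+r\sqrt{1+\sigma^2},
 \qquad\text{so that}\qquad
 \tau_D'(\sigma)=-x\bigl(z_D^+(\sigma)\bigr).
\end{equation}
Let $\ell^+(\sigma)$ be the lowest upper tangent of slope $\sigma$ among the disks
of $\D$, and let $\ell^-(\sigma)$ be the highest lower tangent. These two envelopes
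are a classical tool for finding line transversals~\cite{atallah87}.

A common upper tangent of $D$ and $D'$ has a unit normal $u$ with
$\langle c(D)-c(D'),u\rangle=r(D')-r(D)$. Hence $\tau_D$ and $\tau_{D'}$ agree at no
more than two slopes, and the lower envelope of all the functions $\tau_D$ has at
most $2n-1$ pieces~\cite{sa95}. The same holds for the envelope of lower tangents.
We can therefore choose
\[
 -\infty=\sigma_0<\sigma_1<\dots<\sigma_m=+\infty,\qquad 2\le m=O(n),
\]
so that on each interval $J_k=[\sigma_{k-1},\sigma_k]\cap\R$ the lines
$\ell^+(\sigma)$ are the upper tangents of a single disk $A_k$, and the lines
$\ell^-(\sigma)$ are also the lower tangents of a single disk. For
$s\in[-\infty,+\infty]$ define
\begin{align*}
 U(s)&=\{z : z\text{ is on or below }\ell^+(\sigma)\text{ for all real }\sigma\le s\},\\
 V(s)&=\{z : z\text{ is on or above }\ell^-(\sigma)\text{ for all real }\sigma\ge s\}.
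\end{align*}
As $s$ increases, $U(s)$ shrinks and $V(s)$ grows. Reflection in the $x$-axis negates
slopes and exchanges the roles of $U$ and $V$.

\begin{observ}\label{obs:window}
If $(p,q)$ pierces $\D$ and $x(p)\le x(q)$, then $p\in U(s)\cap V(s)$ for some
$s\in[-\infty,+\infty]$.
\end{observ}
\begin{proof}
If $x(p)<x(q)$, let $s$ be the slope of the line $pq$. Otherwise let $s=+\infty$ if
$y(q)\ge y(p)$, and $s=-\infty$ if not. If $p$ were strictly above an upper tangent
of slope at most $s$, then $q$ would be too, and the disk of this tangent would miss
both points. Lower tangents of slope at least $s$ are treated in the same way.
\end{proof}

We call the following points \emph{candidates}, whenever they exist.
\begin{itemize}
\item[(a)] For each $D\in\D$, the rightmost point of $D$.
\item[(b)] For each $D\in\D$ of positive radius, the point $z_D^-(\sigma)$, where
 $\sigma$ is the largest real number with $z_D^-(\sigma)\in U(\sigma)$.
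\item[(c)] For each $D\in\D$ of positive radius, the point $z_D^+(\sigma)$, where
 $\sigma$ is the smallest real number with $z_D^+(\sigma)\in V(\sigma)$.
\item[(d)] For $1\le i\le m$ and $0\le j\le m-1$ with $|i-j|\le1$, the rightmost
 point of $U(\sigma_i)\cap V(\sigma_j)$, provided it is unique.
\end{itemize}
There are $O(n)$ candidates. To understand type (b), note that for $r(D)>0$ and
$\sigma<\sigma'$ the chord from $z_D^-(\sigma)$ to $z_D^-(\sigma')$ points to the
right and has slope greater than $\sigma$. This gives the next observation.

\begin{observ}\label{obs:escape}
Let $r(D)>0$ and $\sigma<\sigma'$. If $z_D^-(\sigma)$ is on or above a line of slope
at most $\sigma$, then $z_D^-(\sigma')$ is strictly above that line.
\end{observ}

A nonempty intersection of one or more disks has a unique rightmost point. The
subsets of $\D$ can define quadratically many such points, but only a linear number
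of them satisfy the conclusion of Observation~\ref{obs:window}.

\begin{lemma}\label{lem:candidate}
Let $p$ be the rightmost point of the intersection of a nonempty subset of $\D$.
If $p\in U(s)\cap V(s)$ for some $s\in[-\infty,+\infty]$, then $p$ is a candidate.
\end{lemma}
\begin{proof}
The disks of the subset and the open halfplane $x>x(p)$ have no common point. By
Helly's theorem the same is true for at most three of these sets, and the halfplane
must be one of them. So $p$ is the rightmost point of $D_1\cap D_2$ for some
$D_1,D_2\in\D$. Assume that $p$ is not of type (a). Then both disks have positive
radius. Both have $p$ on their boundary, for if $p$ were interior to one of them, it
would be the rightmost point of the other.

Let $S_h$, for $h=1,2$, be the set of slopes $\sigma$ such that the ray from $p$ in
direction $(1,\sigma)$ enters the interior of $D_h$. If $p$ is the leftmost point of
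$D_h$, then $S_h=\R$. Otherwise the tangent $t_h$ of $D_h$ at $p$ has a finite slope
$s_h$, and $S_h$ is $(-\infty,s_h)$ for an upper tangent and $(s_h,+\infty)$ for a
lower tangent. The sets $S_1$ and $S_2$ are disjoint, because $p$ is rightmost in
$D_1\cap D_2$. Thus, after renaming, $t_1$ is an upper tangent, $t_2$ is a lower
tangent, and $s_1\le s_2$. We distinguish three cases.

\emph{Case 1: $s_2\le s$.} We have $p=z_{D_2}^-(s_2)$ and
$p\in U(s)\subseteq U(s_2)$. Let $\sigma>s_2$. By Observation~\ref{obs:escape}, the
point $z_{D_2}^-(\sigma)$ is strictly above $t_1$, and hence strictly above
$\ell^+(s_1)$. So it does not belong to $U(\sigma)$. Therefore $p$ is the candidate
of type (b) for $D_2$.

\emph{Case 2: $s\le s_1$.} This is the reflection of Case~1 in the $x$-axis, and $p$
is the candidate of type (c) for $D_1$.

\emph{Case 3: $s_1<s<s_2$.} Choose $k$ with $s\in J_k$. We claim that some
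$i\in\{k-1,k\}$ satisfies $s_1\le\sigma_i$ and $p\in U(\sigma_i)$. We know that
$p\in U(s)\subseteq U(\sigma_{k-1})$, so if $s_1\le\sigma_{k-1}$ we take $i=k-1$.
Otherwise $s_1$ is interior to $J_k$. Since $p$ lies on $t_1$ and on or below
$\ell^+(s_1)$, these two lines coincide. The function $\tau_{D_1}-\tau_{A_k}$ is
nonnegative on $J_k$ and vanishes at $s_1$, so its derivative vanishes there as well.
By~\eqref{eq:tau}, the line $t_1$ touches $A_k$ and $D_1$ at the same point, namely
$p$. Hence $p\in A_k$, and $p$ is on or below $\ell^+(\sigma)$ for every
$\sigma\in J_k$. So we can take $i=k$.

Symmetrically, some $j\in\{k-1,k\}$ satisfies $\sigma_j\le s_2$ and
$p\in V(\sigma_j)$. As $s_1$ and $s_2$ are finite, $i\ge1$ and $j\le m-1$. The set
$U(\sigma_i)\cap V(\sigma_j)$ contains $p$ and lies in the wedge of points on or
below $t_1$ and on or above $t_2$. Since $s_1<s_2$, the unique rightmost point of
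this wedge is $p$. Therefore $p$ is of type (d).
\end{proof}

Exchanging left and right in the whole construction gives $O(n)$ \emph{mirrored
candidates}. Let $P$ be any set that contains all candidates and all mirrored
candidates, and let $X=\{x(z):z\in P\}$.

\begin{lemma}\label{lem:pair}
If some pair pierces $\D$, then so does a pair $(p,q)$ with $p\in P$ and $x(q)\in X$.
\end{lemma}
\begin{proof}
Take a piercing pair. We may assume that each of its points lies in some disk, since
an unused point can be replaced by the other one. Let $K$ be the intersection of the
disks containing the first point, and define $K'$ likewise for the second. Every pair
in $K\times K'$ pierces $\D$. Name the two sets so that the rightmost point $p$ of
$K$ is not to the right of the rightmost point of $K'$. By
Observation~\ref{obs:window} and Lemma~\ref{lem:candidate}, $p$ is a candidate.

Let $q'$ be the leftmost point of $K'$. If $x(q')\ge x(p)$, the mirrored argument
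shows that $q'$ is a mirrored candidate, and we take $q=q'$. Otherwise the convex set
$K'$ contains a point $q$ with $x(q)=x(p)\in X$.
\end{proof}

\subsection{Decision Algorithm}\label{sec:decision}

Since the decision algorithm will be used in a parametric search, we make it shallow
from the start. Apart from a preprocessing step that depends only on the centers, it
accesses real numbers only through \emph{tests}. A test is a first-order formula over
the reals, of bounded size, in $O(1)$ input numbers. (Numbers stored by the
preprocessing count as input.) Every real number that we compute is likewise defined
from $O(1)$ input numbers by a formula of bounded size, so a comparison of such
numbers is again a test. If a test involves a parameter $t$, the set of values of $t$
where it holds has $O(1)$ boundary points, its \emph{critical values}.

We use two standard tools. First, the lower envelope of $k\le O(n)$ continuous
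semialgebraic functions of constant complexity on a common interval has $\tO(k)$
pieces~\cite{sa95}. Divide and conquer computes it by a shallow algorithm with
$\tO(k)$ work: to merge two envelopes, sort their breakpoints together, handle the
resulting intervals in parallel, and join adjacent pieces of the same function. Each
breakpoint is defined by two of the functions.

The second tool is Megiddo's parametric search~\cite{megiddo83}, which we need in the
following form. A \emph{guide} is a procedure that, given $t\in\R$, answers
``higher'' or ``lower'', or stops the search. Its answers need not be monotone
in~$t$.

\begin{lemma}\label{lem:megiddo}
Let $\mathcal A(t)$ be a shallow algorithm that accesses $t$ only through tests, and
suppose we have a shallow guide. Let both have work at most $W=n^{O(1)}$. There is a
shallow algorithm with $\tO(W)$ work that either is stopped by the guide, or finds
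$-\infty\le t^-<t^+\le+\infty$ such that
\begin{enumerate}
\item the guide answered ``higher'' at $t^-$, if $t^-$ is finite, and ``lower'' at
 $t^+$, if $t^+$ is finite;
\item $\mathcal A(t)$ performs the same steps for all $t\in(t^-,t^+)$.
\end{enumerate}
Each finite endpoint is a critical value of a test of $\mathcal A$.
\end{lemma}
\begin{proof}
Start with $(t^-,t^+)=\R$ and simulate $\mathcal A$ one parallel step at a time. Sort
the critical values of the tests of the current step. While some of them lie in
$(t^-,t^+)$, call the guide at their median, and move $t^-$ or $t^+$ to this value
according to the answer. After $O(\log n)$ calls, every test of the step has a fixed
outcome on $(t^-,t^+)$, and the step can be executed.
\end{proof}

Suppose in particular that $\mathcal A$ evaluates a predicate that is true for
$t<t^*$ and false for $t>t^*$. Let the guide run $\mathcal A$ and answer ``higher''
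exactly when the predicate is true. Then $t^-\le t^*\le t^+$, and the predicate is
constant on $(t^-,t^+)$. So $t^*=t^+$ if it is true there, and $t^*=t^-$ otherwise.
We call this procedure a \emph{threshold search}. If the predicate has no such
threshold, the search still ends within the same bounds.

\subsubsection{Computing the candidates.}

The slopes $\sigma_k$ and the disks $A_k$ are obtained from the two envelopes of
tangents. Put
\[
 \alpha_k(x)=\inf_{\sigma\in J_k}\bigl(\sigma x+\tau_{A_k}(\sigma)\bigr),
 \qquad f_k=\min(\alpha_1,\dots,\alpha_k)\qquad(1\le k\le m).
\]
These functions are concave, and $U(\sigma_k)=\{(x,y):y\le f_k(x)\}$. Each $\alpha_k$
has constant complexity. For $1<k<m$ it is finite and continuous on $\R$, while
$\alpha_1$ and $\alpha_m$ are finite on a closed halfline and equal to $-\infty$
elsewhere.

We build a balanced binary tree on $\alpha_2,\dots,\alpha_{m-1}$ and store at each
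node the lower envelope of the functions in its subtree. Then $f_k$ is the minimum of
$O(\log n)$ stored envelopes, of $\alpha_1$, and, if $k=m$, of $\alpha_m$. A binary
search in each of these envelopes gives $f_k(x)$ in $O(\log^2n)$ time. If $x$ is
interior to the interval where $f_k$ is finite, we also get the right derivative at
$x$: take from each envelope the piece just to the right of $x$, and among the
functions of smallest value at $x$ choose the smallest right derivative. In the same
way we represent convex functions $g_j$ with $V(\sigma_j)=\{(x,y):y\ge g_j(x)\}$.

Candidates of type (a) are immediate. The others take one threshold search each.

\emph{Types (b) and (c).} Fix $D$ and consider the predicate
$z_D^-(\sigma)\in U(\sigma)$. By Observation~\ref{obs:escape}, if it fails for some
$\sigma$, it fails for all larger slopes. To evaluate it, we find $k$ with
$\sigma\in J_k$ and check that the point lies in $U(\sigma_{k-1})$. We also check
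that it is on or below every upper tangent of $A_k$ with slope in
$J_k\cap(-\infty,\sigma]$, which is a single test. The evaluation takes $O(\log^2n)$
time, so a threshold search finds the candidate in $\tO(1)$ time, if it exists.
Type (c) is symmetric.

\emph{Type (d).} Let $I$ be the closed interval on which $f_i$ and $g_j$ are both
finite. It is determined by the functions for $J_1$ and $J_m$, and if it is empty
there is no candidate. The function $F=f_i-g_j$ is concave on $I$. If the candidate
exists, it is $(x^*,f_i(x^*))$, where $x^*=\max\{x\in I:F(x)\ge0\}$. We use the
following predicate. If $x\le\inf I$ it is true. Otherwise, if $x\ge\sup I$ it is
false. Otherwise it is true exactly when $F(x)\ge0$ or the right derivative of $F$ at
$x$ is nonnegative. By concavity, at an interior point $x$ with $F(x)<0$ this
derivative is positive if $x<x^*$ and negative if $x>x^*$. So the predicate is true
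for $x<x^*$ and false for $x>x^*$, and a threshold search finds $x^*$ in $\tO(1)$
time.

When a candidate does not exist, its search may return an infinite value, which we
discard, or a superfluous point, which does no harm. We run all searches in parallel
and repeat the construction for the mirrored candidates. This proves the following.

\begin{lemma}\label{lem:computeP}
A shallow algorithm with $\tO(n)$ work computes a set $P$ of $O(n)$ points that
contains all candidates and all mirrored candidates.
\end{lemma}

\subsubsection{Testing a pair of points.}

A \emph{pair query} takes two points $p,q$ and returns a disk of $\D$ that misses
both, or reports that there is none. We answer it with the standard trade-off for
halfplane range searching. We recall its construction, because we need the search to
be shallow. It rests on two deterministic results.

\begin{itemize}
\item \emph{Simplicial partitions} (Matou\v{s}ek~\cite{matousek92}). Given $N$ points
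 and an integer $b$ with $\sqrt N\le b<N$, one can partition the points in
 $O(N\log N)$ time into classes of size between $b$ and $2b$, each enclosed in a
 possibly degenerate triangle, so that every line crosses $O(\sqrt{N/b})$ triangles.
 A triangle that is not crossed lies in a closed side of the line.
\item \emph{Hierarchical cuttings} (Chazelle~\cite{chazelle93}). Given $N$ lines, one
 can build in $O(N^2)$ time a tree of possibly unbounded triangles, of bounded degree
 and height $O(\log N)$, together with the lists of lines crossing their interiors.
 The root is the plane, and the children of a node subdivide it. For a constant
 $\rho>1$, there are $O(\rho^{2i})$ triangles at depth $i$, each crossed by at most
 $N/\rho^i$ lines. No line crosses a leaf.
\end{itemize}

\begin{lemma}\label{lem:canonical}
Given a set $S$ of $n$ points, we can build in $\tO(n^{4/3})$ time a family of
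\emph{canonical subsets} of $S$, of total size $\tO(n^{4/3})$, with the following
property. Given a line $\lambda$, a shallow algorithm with $\tO(n^{1/3})$ work
partitions $S$ into $\tO(n^{1/3})$ canonical subsets, and names for each of them a
closed side of $\lambda$ that contains it.
\end{lemma}
\begin{proof}
Let $k=\lceil n^{1/3}\rceil$. Starting from $S$, we split every class of $tk$ points,
with $t$ above a large constant, by a simplicial partition with
$b=\lceil k\sqrt t\,\rceil$. It gets at most $\sqrt t$ children, each with at most
$4\sqrt t\,k$ points. The resulting tree has height $O(\log\log n)$ and $O(n/k)$
leaves of size $O(k)$. All its classes are canonical.

A query descends only into classes whose triangles are crossed by $\lambda$. The
number $Q(t)$ of nodes inspected below a class of at most $tk$ points satisfies
$Q(t)\le\sqrt t+O(t^{1/4})\,Q(4\sqrt t)$. The bound on $Q(t)/\sqrt t$ grows by a
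constant factor per level, so $Q(n/k)=\tO(n^{1/3})$.

At each leaf we dualize the points to lines and build a hierarchical cutting. Every
triangle other than the root gives two canonical subsets. They correspond to the
lines that cross its parent and pass above, respectively below, its interior. Their
total size is $O(\sum_i\rho^{2i}k/\rho^{i-1})=O(k^2)$ per leaf, and $O(nk)$ overall.
When the query reaches a crossed leaf, it follows a path of closed triangles
containing the point dual to $\lambda$. The $O(\log n)$ canonical subsets on this
path partition the leaf as required. Vertical lines are handled by a second copy of
the structure with the axes exchanged.

The partition tree can be searched level by level, with all nodes of a level treated
in parallel, and the searches in the cuttings are independent. Hence the query is
shallow.
\end{proof}

We apply Lemma~\ref{lem:canonical} to the centers of the disks. This is the only
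preprocessing, and it does not involve the radii. Once the radii are given, we
compute for each canonical subset the intersection of the $x$-projections of its
disks, and remember the two disks that bound it. Over this interval we compute the
lower envelope of the upper semicircles and the upper envelope of the lower
semicircles. This is shallow and takes $\tO(n^{4/3})$ work in total. Afterwards,
given a point and a canonical subset, a binary search finds in $O(\log n)$ time a
disk of the subset that misses the point, if there is one.

For a pair query, let $\lambda$ be the bisector of $p$ and $q$, or any line if $p=q$.
We test the canonical subsets on the side of $p$ against $p$, and the others against
$q$, all in parallel, and return the first disk found in a fixed order. This is
correct by Observation~\ref{obs:bisector}. Thus a pair query is shallow and takes
$\tO(n^{1/3})$ work.

\subsubsection{Finding the second point.}

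Fix $p\in P$, and let $K(p)$ be the intersection of the disks that miss $p$, or the
whole plane if there are none. The pair $(p,q)$ pierces $\D$ if and only if
$q\in K(p)$. We explore $K(p)$ through pair queries alone, much as
Matou\v{s}ek~\cite{matousek93} answers linear optimization queries through emptiness
queries.

\begin{lemma}\label{lem:line}
Given $p$ and a vertical line $\lambda$, a shallow algorithm with $\tO(n^{1/3})$ work
finds either a point of $K(p)\cap\lambda$, or at most three disks that miss $p$ and
have no common point on $\lambda$.
\end{lemma}
\begin{proof}
Let $q(t)$ be the point of $\lambda$ at height $t$. We apply Lemma~\ref{lem:megiddo},
where $\mathcal A(t)$ is the pair query for $p$ and $q(t)$. The guide runs this
query. If no disk is returned, it stops with the point $q(t)$. If the returned disk
is disjoint from $\lambda$, it stops with this disk. Otherwise the disk meets
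$\lambda$ in a segment that lies strictly above or strictly below $q(t)$, and the
guide answers ``higher'' or ``lower'' accordingly.

Suppose that the search ends with an interval $(t^-,t^+)$. Let $D^-$ and $D^+$ be the
disks that the guide found at $t^-$ and $t^+$; at an infinite endpoint take the whole
plane instead. Then $D^-\cap D^+\cap\lambda$ lies in
$e=\{q(t):t^-<t<t^+\}$. The pair query has the same answer for all points of $e$. If
it returns no disk, any point of $e$ belongs to $K(p)$. If it returns a disk $D$,
then $D$ misses $p$ and all of $e$, so $D\cap D^-\cap D^+\cap\lambda=\emptyset$.
\end{proof}

In the second outcome, the intersection of the returned disks is a convex set that
contains $K(p)$ and avoids $\lambda$. It is empty or lies strictly on one side of
$\lambda$, and we find out which in constant time. This lets us do a binary search
over the vertical lines $x=x_0$ with $x_0\in X$. A line that meets $K(p)$ is never
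discarded. So if there is such a line, we find a point of $K(p)$ after $O(\log n)$
applications of Lemma~\ref{lem:line}.

We sort $X$ and run this search for all $O(n)$ points of $P$ in parallel. Every pair
that is reported pierces $\D$. By Lemma~\ref{lem:pair}, some pair is reported
whenever a piercing pair exists. We have proved the following theorem.

\begin{theorem}\label{th:piercing}
Given $n$ disks in the plane, we can find two points that pierce them, or decide that
there are no such points, in $O(n^{4/3}\log^{O(1)}n)$ deterministic time. After
$\tO(n^{4/3})$ preprocessing time that depends only on the centers, the algorithm is
shallow, has $\tO(n^{4/3})$ work, and accesses the radii only through tests.
\end{theorem}

\section{Intersecting and Covering Disks with Two Centers}

We now turn to the two optimization problems. Both are reduced to two-piercing by
changing the radii, as in~\cite{ahn13}.

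\subsection{Optimization Algorithm}

Let $\D=\{D_1,\dots,D_n\}$, and give each disk $D_i$ a weight $w_i>0$. With
$d(z,D)=\max(0,|z-c(D)|-r(D))$, we want to compute
\[
 \delta^*=\min_{p,q\in\R^2}\ \max_{1\le i\le n}\
 w_i\min\bigl(d(p,D_i),d(q,D_i)\bigr).
\]
The minimum is attained, since projecting $p$ and $q$ onto the convex hull of the
centers increases none of the distances. For unit weights, $\delta^*$ is the optimal
radius in the intersection problem. For disks of radius zero we get the weighted
two-center problem.

For $\delta\ge0$, let $\D(\delta)$ consist of the disks with centers $c(D_i)$ and
radii $r(D_i)+\delta/w_i$. Two points can pierce $\D(\delta)$ if and only if
$\delta\ge\delta^*$. The centers do not depend on $\delta$. So we group the disks by
center and apply Lemma~\ref{lem:canonical} to the distinct centers once, in advance.

Now consider the predicate ``$\delta<0$, or no pair pierces $\D(\delta)$''. To
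evaluate it for $\delta\ge0$, we select in parallel a smallest disk of $\D(\delta)$
in each group and run the algorithm of Theorem~\ref{th:piercing}. This is shallow and
takes $\tO(n^{4/3})$ work. Each radius is a linear function of $\delta$, so $\delta$
is accessed only through tests. The tests made by the inner searches have bounded
size too: a point of $P$ is defined by $O(1)$ disks, and a value of $t$ in
Lemma~\ref{lem:line} is defined by two points of $P$ and $O(1)$ further input
numbers.

A threshold search therefore finds $\delta^*$ with $\tO(n^{4/3})$ work, and we
execute it sequentially. One more run of the decision algorithm, on $\D(\delta^*)$,
gives the two centers.

\begin{theorem}\label{th:intersection}
The intersection problem for $n$ disks in the plane can be solved in
$O(n^{4/3}\log^{O(1)}n)$ deterministic time. The same bound holds for its weighted
version, and in particular for the two-center problem for $n$ weighted points.
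\end{theorem}

\subsection{Restricted Covering}

Let $r_{\max}$ be the largest radius in $\D$. The covering disks must have radius
$r_{\max}+\delta$ for some $\delta\ge0$. Such a disk with center $p$ contains $D$ if
and only if
\[
 |p-c(D)|\le\bigl(r_{\max}-r(D)\bigr)+\delta .
\]
As Ahn et al.~\cite{ahn13} observed, it is thus enough to solve the intersection
problem for the disks with centers $c(D)$ and radii $r_{\max}-r(D)$, and to add
$r_{\max}$ to the optimal radius. Theorem~\ref{th:intersection} now gives the
following result.

\begin{theorem}\label{th:covering}
The restricted covering problem for $n$ disks in the plane can be solved in
$O(n^{4/3}\log^{O(1)}n)$ deterministic time.
\end{theorem}

\section{Covering Points with Lines}\label{sec:hardness}

In the \emph{uncovered point problem} we are given $n$ distinct points and $n$ lines,
with integer coordinates and coefficients, and we ask whether some point lies on none
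of the lines. It is a variant of Hopcroft's problem, which asks whether some point
lies on some line. Hopcroft's problem can be solved in $O(n^{4/3})$
time~\cite{chanzheng22}, and it needs $\Omega(n^{4/3})$ time in a restricted model of
computation~\cite{erickson96}. For the variant we know of no algorithm with an
exponent below $4/3$. We reduce the variant to two-piercing; this is a relative
hardness result and not an unconditional lower bound. Like the reductions
in~\cite{blank26}, ours anchors the two centers and encodes the input in small
perturbations.

\paragraph{Normalization.}
Let $M_0\ge1$ be an integer bounding the absolute values of the input numbers, and
put $M=4M_0^2$. After the shear $(x,y)\mapsto(x,y+(2M_0+1)x)$, the points have
distinct $y$-coordinates and no line is horizontal. Sort the points $(a_j,b_j)$ so
that $b_1<\dots<b_n$, and write each line as $x+ty=h$. Then $a_j$ and $b_j$ are
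integers, $|a_j|,|b_j|,|t|,|h|\le M$, and $|a_j+tb_j-h|$ is either zero or at least
$1/M$. Put $b_0=-3M$ and $b_{n+1}=3M$.

Let $\epsilon=M^{-c}$ for a sufficiently large integer constant $c$, and let
$\eta=\epsilon^3$. The notation $O_M(\cdot)$ hides a polynomial in $M$ that does not
depend on $c$. We write points near $(-1,0)$ and $(1,0)$ as
\begin{equation}\label{eq:local}
 p=(-1+\eta x,\ \eta y),\qquad q=(1+\eta x',\ -\eta y').
\end{equation}
Let $(p_j,q_j)$ be the pair with $(x,y)=(x',y')=(a_j,b_j)$.

\paragraph{Construction.}
For a point $z=(z_1,z_2)$ define
\begin{align*}
 \phi_{u,v}(z)&=z_2/\eta-(u-v)/2+(u+v)z_1/2,\\
 \psi_j(z)&=z_2/\eta+b_j(z_1-\eta a_j),\\
 \chi_{t,h}(z)&=(z_1^2+z_2^2-1-2tz_2)/\eta-2hz_1+\epsilon .
\end{align*}
If $u,v,x,y,x',y'$ have absolute value at most $3M$, then, up to errors $O_M(\eta)$,
\begin{equation}\label{eq:values}
\begin{aligned}
 \phi_{u,v}(p)&\approx y-u, &\quad \psi_j(p)&\approx y-b_j, &\quad
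 \chi_{t,h}(p)&\approx\epsilon-2(x+ty-h),\\
 \phi_{u,v}(q)&\approx v-y', & \psi_j(q)&\approx b_j-y', &
 \chi_{t,h}(q)&\approx\epsilon+2(x'+ty'-h).
\end{aligned}
\end{equation}
We create four groups of objects.
\begin{enumerate}
\item The two disks of radius $2M\eta$ centered at $(-1,0)$ and $(1,0)$.
\item For $0\le j\le n$, the two halfplanes $\phi_{b_{j+1},b_j}(z)\ge-\epsilon^2$ and
 $\phi_{b_j,b_{j+1}}(z)\le\epsilon^2$.
\item For $1\le j\le n$, the four halfplanes
 \[
  \pm4\psi_j(z)\le-1+\eta(a_j+\epsilon^2)-z_1,\qquad
  \pm4\psi_j(z)\le z_1-1-\eta(a_j-\epsilon^2).
 \]
\item For each input line $x+ty=h$, the disk $\chi_{t,h}(z)\le0$.
\end{enumerate}
We then replace each halfplane by the disk of radius $R=\epsilon^{-9}$ that lies
inside it and touches its boundary at the point $o$ nearest to the origin. Note that
$|o|=O_M(\eta)$. The result is a set $\D$ of $7n+4$ disks.

\begin{lemma}\label{lem:reduction}
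Two points can pierce $\D$ if and only if some input point lies on no input line.
\end{lemma}
\begin{proof}
Suppose that $(a_k,b_k)$ lies on no line. We show that $(p_k,q_k)$ pierces $\D$. This
is clear for group~1. For group~4 it follows from~\eqref{eq:values}, because
$|a_k+tb_k-h|\ge1/M$.

Next, each inequality of groups 2 and~3 holds at $p_k$ or $q_k$ with slack at least
$\epsilon^5$. In group~2, if $k>j$ we use $p_k$ for the first inequality and $q_k$
for the second, and if $k\le j$ we do the opposite. In group~3 with $j=k$, we use
$p_k$ for the first two inequalities and $q_k$ for the last two; here $\psi_j$
vanishes and the slack is $\eta\epsilon^2=\epsilon^5$. In group~3 with $j\ne k$, the
left side is below $-3$ at one of the two points, whichever sign is taken, while the
right side is at least $-2-O_M(\eta)$ at both.

The gradients of these linear inequalities have length at most $5/\eta$. So the
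chosen point lies in the halfplane at distance $d\ge\epsilon^8/5$ from its boundary.
Its squared distance from $o$ is at most $4\le2Rd$, which means that it lies in the
disk that replaced the halfplane.

Conversely, let $(p,q)$ pierce $\D$. Then it also pierces the original halfplanes. By
group~1 we may write it as in~\eqref{eq:local} with $|x|,|y|,|x'|,|y'|\le2M$. Put
$\Delta=2\epsilon^2$. For each $0\le j\le n$, group~2 gives
\[
 (y\ge b_{j+1}-\Delta\ \text{ or }\ y'\le b_j+\Delta)
 \quad\text{and}\quad
 (y\le b_j+\Delta\ \text{ or }\ y'\ge b_{j+1}-\Delta).
\]
Since $b_{j+1}-b_j\ge1$, either both $y$ and $y'$ are at least $b_{j+1}-\Delta$, or
both are at most $b_j+\Delta$. The second alternative fails for $j=0$ and holds for
$j=n$. The smallest $j$ for which it holds satisfies $|y-b_j|\le\Delta$ and
$|y'-b_j|\le\Delta$.

For this $j$ we have $|\psi_j(q)|\le3\epsilon^2$. So $q$ violates the first two
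inequalities of group~3, whose right side at $q$ is close to $-2$. Hence $p$
satisfies both, and adding them gives $x\le a_j+\epsilon^2$. In the same way the last
two give $x'\ge a_j-\epsilon^2$.

If $(a_j,b_j)$ were on an input line with parameters $t,h$, we would get
$x+ty-h\le O_M(\epsilon^2)$ and $x'+ty'-h\ge-O_M(\epsilon^2)$. By~\eqref{eq:values},
$\chi_{t,h}$ would then be positive at both $p$ and $q$, and its disk would not be
pierced. So $(a_j,b_j)$ lies on no line.
\end{proof}

Two points pierce a set of disks exactly when its intersection problem has optimal
radius zero. Equivalently, the disks with the same centers and radii $r_{\max}-r(D)$
have a restricted covering of radius $r_{\max}$. The construction above takes
$O(n\log n)$ time, so we obtain our last result.

\begin{theorem}
If the two-piercing problem, the intersection problem or the restricted covering
problem for $n$ disks can be solved in time $T(n)$, then the uncovered point problem
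can be solved in time $T(7n+4)+O(n\log n)$.
\end{theorem}

\end{document}
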